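\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,array}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\hb}[1]{\overline{#1}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}

\begin{document}
\title[The Largest Autocorrelation Coefficient]{The Largest Autocorrelation Coefficient of the Rudin-Shapiro Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact maximum of the absolute values of the autocorrelation coefficients of the $n$-th Rudin-Shapiro polynomial on $[1,2^n)$ for every $n\ge 40$. It is attained only at the integer nearest to $2^{n+1}/3$, it satisfies a linear recurrence of order three, and it is asymptotic to $(0.382159\cdots)(1.658967\cdots)^n$. The threshold $40$ cannot be lowered.
\end{abstract}

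\vspace{3mm}

{\small \textbf{\textit{Keywords --- }} Golay-Rudin-Shapiro polynomials, autocorrelation coefficients, peak sidelobe level, products of matrices}

\section{Introduction}

The Rudin-Shapiro polynomials go back to Golay \cite{Go}, Shapiro \cite{Sha} and Rudin \cite{Ru}. Put $L_n=2^n$, start from $P_0=Q_0=1$, and for $n\ge1$ set
\begin{equation}\label{def}
\begin{cases}
P_n(z):=P_{n-1}(z)+z^{L_{n-1}}Q_{n-1}(z),\\
Q_n(z):=P_{n-1}(z)-z^{L_{n-1}}Q_{n-1}(z).
\end{cases}
\end{equation}
Both polynomials have degree $L_n-1$ and coefficients $\pm1$, and the parallelogram law gives $|P_n|^2+|Q_n|^2=2L_n$ on the unit circle. For $|z|=1$ we write
\[
|P_n(z)|^2=\sum_k a_n(k)z^k,\qquad \left(\hb{P_n}Q_n\right)(z)=\sum_k b_n(k)z^k .
\]
Thus $a_n(-k)=a_n(k)$, and $a_n(k)=b_n(k)=0$ for $|k|\ge L_n$. Our subject is
\[
\mu_n:=\max_{1\le k\le L_n-1}|a_n(k)|.
\]

The polynomial $x^3+x^2-2x-4$ has the roots
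\[
\alpha=1.65896708\cdots,\qquad \nu=-1.32948354\cdots+i\,0.80225455\cdots,\qquad \hb\nu .
\]
We put
\[
\rho:=\frac{|\nu|}{\alpha}=0.935994\cdots,\qquad \gamma:=\frac{\alpha+2}{3\alpha^2+2\alpha-2}=0.382159\cdots .
\]
Allouche, Choi, Denise, Erd\'elyi and Saffari \cite[Theorem 1]{ACDES} proved that $\alpha^n\ll\mu_n\ll(1.0000005\,\alpha)^n$; their $\lambda$ is $\alpha^2$. Choi \cite{Ch} removed the factor $1.0000005$, and Tarnu \cite{Tar} gave another proof of this. The best bounds known to us for large $n$ are those of Katz and van der Linden \cite{KL}:
\begin{equation}\label{KL}
\bigl(\gamma-(0.421193\cdots)\rho^n\bigr)\alpha^n\le\mu_n\le 5\alpha^{n-4}=(0.660113\cdots)\alpha^n .
\end{equation}
They do not decide whether $\mu_n/\alpha^n$ converges, and they do not locate the maximum. The location is the subject of the conjectures that close \cite{Tar}.

We answer both questions by computing $\mu_n$ exactly. Define
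\[
u_0=0,\quad u_1=u_2=1,\quad u_{n+3}=-u_{n+2}+2u_{n+1}+4u_n,
\]
and let
\[
k_n:=\frac{2L_n+(-1)^n}{3},\qquad k_n^*:=k_n+2(-1)^n .
\]

\begin{thm}\label{thm1}
If $n\ge40$, then $a_n(k_n)=(-1)^{n-1}u_n$, and $|a_n(k)|<u_n$ for every other $k$ with $1\le k\le L_n-1$. In particular,
\[
\mu_n=u_n\qquad(n\ge 40).
\]
Also, if $n\ge39$, then
\[
\max_{1\le k\le L_n-1}|b_n(k)|=\max_{|k|\le L_n-1}|b_n(k)|=u_{n+1},
\]
and the maximum is attained only at $k=(L_n-(-1)^n)/3$. Both thresholds are best possible, since $\mu_{39}>u_{39}$ and $\max_{1\le k\le L_{38}-1}|b_{38}(k)|>u_{39}$.
\end{thm}

\begin{cor}\label{cor1}
For $n\ge40$ we have $|\mu_n-\gamma\alpha^n|\le0.4212\,|\nu|^n$. Hence
\[
\lim_{n\to\infty}\frac{\mu_n}{\alpha^n}=\gamma,\qquad
\lim_{n\to\infty}\frac{\max_{k\ge1}|b_n(k)|}{\alpha^n}=\gamma\alpha=0.633990\cdots .
\]
\end{cor}

The same proof identifies the second largest coefficient and shows that the maximum is isolated.

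\begin{thm}\label{thm2}
For all sufficiently large $n$, the maximum of $|a_n(k)|$ over $k\ge1$, $k\ne k_n$, is attained only at $k=k_n^*$ and equals $u_{n-2}+4u_{n-4}$. Its ratio to $\mu_n$ tends to $(\alpha^2+4)/\alpha^4=0.8914\cdots$.
\end{thm}

As an application we obtain the maximal periodic autocorrelation, whose order of magnitude was found in \cite{Tar}.

\begin{thm}\label{thm3}
If $n\ge42$, then
\[
\max_{1\le k\le L_n-1}|a_n(k)+a_n(L_n-k)|=4u_{n-2},
\]
and the maximum is attained only at $k=k_n$ and $k=L_n-k_n$.
\end{thm}

\section{Upper bound for the autocorrelation coefficients}

The recursion behind the known upper bounds is due to H{\o}holdt, Jensen and Justesen \cite{HJJ}. In \cite{ACDES} it was reduced to products of two $3\times3$ matrices, which were then estimated block by block. We keep this idea, and we use the two matrices in the form given by Tarnu \cite{Tar}. To identify the maximum we must compare every product with one particular product, up to a margin of less than one percent, and a bound for the norms of the blocks does not suffice.

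Here is the plan. Lemma \ref{lem1} writes each nonzero coefficient in terms of a product of $2\times2$ matrices $G_m$, indexed by a composition of $n-1$. Lemma \ref{lem2} gives a norm in which every $\alpha^{-m}G_m$ is a strict contraction, and this disposes of the compositions whose parts are all small. If there is a large part, we expand the corresponding matrix along the roots $\alpha,\nu,\hb\nu$. The factors to its right and to its left are controlled in Lemmas \ref{lem3} and \ref{lem4}, by a pruning argument in the spirit of the algorithms for the joint spectral radius in \cite{Gr} and \cite{GP}. The result is Theorem \ref{thm4}. The finite data needed are displayed in three tables.

Let
\[
U=\begin{pmatrix}1&0&2\\-1&0&2\\0&1&0\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\-1&0\\0&1\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&1&0\\1&0&0\end{pmatrix},\quad V=J\Pi,
\]
and put
\[
G_m:=(-1)^m\,\Pi U^{m-1}J\qquad(m\ge1).
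\]

\begin{lem}\label{lem1}
Let $n\ge2$. Then $a_n(k)=0$ for even $k>0$. The odd integers $k$ with $0<k<L_{n-1}$ are in bijection with the compositions $(m_1,\dots,m_r)$ of $n-1$ into positive parts, in such a way that
\begin{equation}\label{prod}
\begin{pmatrix}a_n(L_n-k)\\a_n(k)\end{pmatrix}=(-1)^{n-1}G_{m_r}\cdots G_{m_1}\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
The composition $(n-1)$ corresponds to $L_n-k=k_n$. For $n\ge4$, the composition $(2,n-3)$ corresponds to $L_n-k=k_n^*$.
\end{lem}

\begin{proof}
For $n\ge1$ put $H=z^{L_{n-1}}\hb{P_{n-1}}Q_{n-1}$. It contains only positive powers of $z$, and \eqref{def} gives
\[
|P_n|^2=L_n+H+\hb H,\qquad \hb{P_n}Q_n=2\left(|P_{n-1}|^2-L_{n-1}\right)-H+\hb H .
\]
The first identity, with $n+1$ in place of $n$, shows that
\begin{equation}\label{ab}
a_{n+1}(L_n+k)=b_n(k)\qquad(|k|<L_n).
\end{equation}
The two identities together give $b_n(0)=0$ and $b_n(\pm k)=2a_{n-1}(k)\mp a_n(k)$ for $k>0$. Hence, for $n\ge1$,
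\begin{equation}\label{rec}
a_{n+1}(L_n)=0,\qquad a_{n+1}(L_n\pm k)=2a_{n-1}(k)\mp a_n(k)\quad(0<k<L_n).
\end{equation}
The claim on even $k$ follows by induction.

For $n\ge2$ and odd $k$ with $0<k<L_{n-1}$, let
\[
\omega_n(k):=\bigl(a_n(k),\ a_n(L_n-k),\ a_{n-1}(k)\bigr)^T .
\]
Apply \eqref{rec} to $k$ and to $L_n-k$, noting that $a_{n-1}(L_n-k)=0$. This gives
\[
\omega_{n+1}(L_n-k)=U\omega_n(k),\qquad \omega_{n+1}(k)=V\omega_n(k).
\]
Each odd integer in $(0,L_n)$ arises exactly once as $k$ or as $L_n-k$. Moreover $\omega_2(1)=(1,-1,1)^T=J(1,1)^T$. So the odd $k\in(0,L_{n-1})$ correspond bijectively to the words $W$ of length $n-2$ in $U$ and $V$, with $\omega_n(k)=WJ(1,1)^T$. Such a word is uniquely of the form $U^{m_r-1}V\cdots VU^{m_1-1}$ with $m_i\ge1$ and $\sum m_i=n-1$. Multiplying by $\Pi$ on the left and using $V=J\Pi$, we get \eqref{prod}.

The word $U^{n-2}$ produces the indices $j_2=1$, $j_{n+1}=L_n-j_n$, that is, $j_n=L_n-k_n$. The word $VU$ produces the index $3=j_4-2$, so $U^{n-4}VU$ produces $j_n-2(-1)^n=L_n-k_n^*$.
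\end{proof}

Let $c(\xi)=(\xi+2)/(3\xi^2+2\xi-2)$. The initial values of $u_n$ show that
\begin{equation}\label{binet}
u_n=\sum_{\xi\in\{\alpha,\nu,\hb\nu\}}c(\xi)\xi^n,\qquad c(\alpha)=\gamma,\qquad 2|c(\nu)|=0.421193\cdots .
\end{equation}
The characteristic polynomial of $-U$ is $x^3+x^2-2x-4$, so $G_m$ satisfies the same recurrence as $u_m$. Comparing the cases $m=1,2,3$, with $u_{-1}=1/2$, we find
\begin{equation}\label{G}
\begin{aligned}
G_m&=\begin{pmatrix}u_{m+1}-2u_{m-1}&2u_{m-1}\\u_{m+2}-4u_m+4u_{m-2}&2u_m-4u_{m-2}\end{pmatrix}\\
&=\sum_{\xi\in\{\alpha,\nu,\hb\nu\}}c(\xi)\xi^{m-1}\begin{pmatrix}1\\ \xi-2/\xi\end{pmatrix}\begin{pmatrix}\xi^2-2&2\end{pmatrix}.
\end{aligned}
\end{equation}
For real vectors $v=(v_1,v_2)^T$ and $\varphi=(\varphi_1,\varphi_2)$ define
\begin{align*}
X(v)&=|(\alpha^2-2)v_1+2v_2|,& \Xt(v)&=|(\nu^2-2)v_1+2v_2|,\\
Y(\varphi)&=|\varphi_1+(\alpha-2/\alpha)\varphi_2|,& \Yt(\varphi)&=|\varphi_1+(\nu-2/\nu)\varphi_2|.
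\end{align*}
To six decimals,
\begin{align*}
\alpha^2-2&\approx0.752172,&\nu^2-2&\approx-0.876086-2.133168\,i,\\
\alpha-2/\alpha&\approx0.453398,&\nu-2/\nu&\approx-0.226699+1.467712\,i .
\end{align*}
Since $\gamma/\alpha<0.23036$ and $2|c(\nu)|/\alpha<0.2539$, formula \eqref{G} yields
\begin{equation}\label{key}
\alpha^{-m}|\varphi G_mv|\le0.23036\,X(v)Y(\varphi)+0.2539\,\rho^{m-1}\Xt(v)\Yt(\varphi).
\end{equation}

We shall use the following norm and its dual:
\[
N(v):=\sqrt{v_1^2+(v_2-v_1/5)^2},\qquad N^*(\varphi):=\sqrt{(\varphi_1+\varphi_2/5)^2+\varphi_2^2}.
\]
For $\zeta\in\mathbb C^2$, the maximum of $|\zeta_1x_1+\zeta_2x_2|$ over real Euclidean unit vectors $x$ is $\bigl((|\zeta_1|^2+|\zeta_2|^2+|\zeta_1^2+\zeta_2^2|)/2\bigr)^{1/2}$. Apply this to $\zeta=(\xi^2-8/5,\,2)$ and $\zeta=(1,\,\xi-2/\xi-1/5)$, with $\xi=\alpha$ and $\xi=\nu$. The four maxima are $2.308\cdots$, $2.327\cdots$, $1.0316\cdots$ and $1.568\cdots$. Therefore
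\begin{equation}\label{XN}
X\le2.31N,\qquad \Xt\le2.33N,\qquad Y\le1.032N^*,\qquad \Yt\le1.57N^* .
\end{equation}
By duality, \eqref{key} and \eqref{XN} give
\begin{equation}\label{tail}
\begin{aligned}
N(\alpha^{-m}G_mv)&\le0.238\,X(v)+0.399\,\rho^{m-1}\Xt(v),\\
N^*(\alpha^{-m}\varphi G_m)&\le0.533\,Y(\varphi)+0.592\,\rho^{m-1}\Yt(\varphi).
\end{aligned}
\end{equation}

Let $\kappa_m$ be the operator norm of $\alpha^{-m}G_m$ with respect to $N$. It is also the norm of $\varphi\mapsto\alpha^{-m}\varphi G_m$ with respect to $N^*$.

\begin{lem}\label{lem2}
We have $\kappa_m\le0.98^m$ for $1\le m\le21$ and $\kappa_m\le0.79$ for $m\ge22$. Moreover, $\kappa_m\le0.956$ for all $m$.
\end{lem}

\begin{proof}
Write $G_m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and pass to the coordinates $(v_1,v_2-v_1/5)$. The formula for the largest singular value of a $2\times2$ matrix becomes
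\[
\kappa_m=\frac{\sqrt R+\sqrt{R-4(ad-bc)}}{2\alpha^m},\qquad R=(a+d)^2+\left(\frac{5a+26b-25c-5d}{25}\right)^2 .
\]
The values for $m\le21$ are in Table \ref{tab1}. For $m\ge22$ we have $\rho^{m-1}<0.2494$, so \eqref{key} and \eqref{XN} give
\[
\kappa_m\le0.23036\cdot2.31\cdot1.032+0.2539\cdot0.2494\cdot2.33\cdot1.57<0.79 .\qedhere
\]
\end{proof}

Put $e_1=(1,0)$ and $e_2=(0,1)$. By a \emph{column of length $t$} and a \emph{row of length $t$} we mean, respectively, vectors of the form
\[
\alpha^{-t}G_{m_r}\cdots G_{m_1}(1,1)^T\quad\text{and}\quad\alpha^{-t}e_jG_{m_r}\cdots G_{m_1},\qquad m_1+\dots+m_r=t .
\]
The empty product is allowed and has length $0$. We set
\[
w(t):=\rho^{-\min(t,17)},\qquad \sigma(t):=\frac{2.595}{2.31+0.21\,w(t)},\qquad \tau(t):=\frac{0.942}{1.032+0.125\,w(t)} .
\]
Note that $1\le w(t)<3.08$ and $w(t+t')\le w(t)w(t')$. A column $v$ of length $t\ge1$ is called \emph{small} if $N(v)\le\sigma(t)$. A row $\varphi$ of length $t\ge1$ is called \emph{small} if $N^*(\varphi)\le\tau(t)$.

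\begin{table}[ht]
\caption{Here $G_m=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $g_m=N(\alpha^{-m}G_m(1,1)^T)$ and $f_{m,j}=N^*(\alpha^{-m}e_jG_m)$. The values of $\kappa$, $g$, $f$ are rounded up, and those of $\sigma$, $\tau$ are rounded down.}\label{tab1}
{\footnotesize\setlength{\tabcolsep}{4pt}
$\begin{array}{r|rrrr|c|cc|ccc}
m&a&b&c&d&\kappa_m&g_m&\sigma(m)&f_{m,1}&f_{m,2}&\tau(m)\\\hline
1&1&0&-1&0&.942&.942&1.023&.603&.603&.808\\
2&-1&2&1&2&.956&1.081&1.017&.759&.888&.801\\
3&3&2&1&-2&.922&1.180&1.011&.864&.458&.795\\
4&-1&2&-3&6&.820&.393&1.004&.276&.828&.788\\
5&3&10&9&-2&.891&1.093&.997&.890&.703&.781\\
6&7&2&-11&6&.673&.542&.989&.368&.552&.773\\
7&-5&26&17&14&.832&.985&.981&.752&.702&.765\\
8&31&18&-3&-10&.742&.943&.973&.680&.195&.757\\
9&-13&42&-7&62&.716&.601&.964&.444&.654&.748\\
10&55&98&69&-26&.782&.973&.955&.781&.437&.739\\
11&43&58&-95&110&.496&.387&.945&.305&.504&.729\\
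12&15&306&205&86&.756&.905&.935&.726&.549&.719\\
13&291&202&-119&30&.584&.732&.924&.539&.163&.709\\
14&-89&642&149&582&.676&.695&.913&.538&.535&.699\\
15&731&986&433&-178&.686&.867&.902&.683&.220&.688\\
16&255&1106&-611&1462&.505&.450&.890&.366&.455&.676\\
17&851&3434&2073&510&.701&.846&.877&.690&.410&.664\\
18&2583&2722&-1563&1702&.465&.595&.877&.458&.232&.664\\
19&139&8570&3265&5166&.654&.731&.877&.584&.448&.664\\
20&8431&10610&1901&278&.603&.767&.877&.601&.080&.664\\
21&2179&17418&-1623&16862&.545&.548&.877&.443&.410&.664\\
22&15239&38082&18485&4358&&.798&.877&.648&.290&.664\\
23&22843&39194&-14127&30478&&.547&.877&.438&.277&.664
\end{array}$}
\end{table}

\begin{table}[ht]
\caption{The exceptional columns, with $N$, $X$, $\Xt$ rounded up. An entry $m$: $(x,y)$, $\theta$ means that $\alpha^tG_mv=(x,y)^T$ and $N(\alpha^{-m}G_mv)\le\theta$. A star marks a column that is itself in the table.}\label{tab2}
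{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|c|ccc|>{\raggedright\arraybackslash}p{6.2cm}}
$t$&$\alpha^tv^T$&$N$&$X$&$\Xt$&successors computed directly\\\hline
2&$(1,3)$&1.081&2.454&2.017&1: $(1,-1)$, .343;\quad 2: $(5,7)^\star$\\
3&$(5,-1)$&1.180&.386&2.723&1: $(5,-5)^\star$;\quad 2: $(-7,3)$, .658;\newline 3: $(13,7)$, .659;\quad 5: $(5,47)$, .807;\newline 7: $(-51,71)$, .608\\
4&$(5,7)$&1.032&2.345&1.897&none\\
4&$(5,-5)$&1.032&.824&2.364&none\\
5&$(13,7)$&1.093&1.893&2.217&1: $(13,-13)$, .975;\quad 2: $(1,27)$, .776;\newline 3: $(53,-1)$, .946;\quad 5: $(109,103)$, .861\\
7&$(21,31)$&.985&2.250&1.808&none\\
10&$(153,43)$&.973&1.274&2.090&none
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{The exceptional rows, with $N^*$, $Y$, $\Yt$ rounded up. An entry $m$: $(x,y)$, $\theta$ means that $\alpha^t\varphi G_m=(x,y)$ and $N^*(\alpha^{-m}\varphi G_m)\le\theta$. A star marks a row that is itself in the table.}\label{tab3}
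{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|c|ccc|>{\raggedright\arraybackslash}p{6.2cm}}
$t$&$\alpha^t\varphi$&$N^*$&$Y$&$\Yt$&successors computed directly\\\hline
2&$(1,2)$&.888&.693&1.085&1: $(-1,0)$, .220;\quad 2: $(1,6)^\star$;\newline 3: $(5,-2)$, .400;\quad 5: $(21,6)$, .665\\
3&$(3,2)$&.864&.856&.852&1: $(1,0)$, .133;\quad 2: $(-1,10)^\star$;\newline 3: $(11,2)$, .556;\quad 5: $(27,26)$, .722\\
4&$(-3,6)$&.828&.037&1.298&2: $(9,6)$, .568\\
4&$(1,6)$&.844&.492&1.164&1: $(-5,0)$, .398;\quad 2: $(5,14)$, .769;\newline 3: $(9,-10)$, .353;\quad 5: $(57,-2)$, .596\\
5&$(3,10)$&.890&.600&1.170&1: $(-7,0)$, .336;\quad 2: $(7,26)^\star$;\newline 3: $(19,-14)$, .374;\quad 5: $(99,10)$, .643;\newline 7: $(155,218)$, .679;\quad 10: $(855,34)$, .435;\newline 12: $(2095,1778)$, .555\\
5&$(-1,10)$&.800&.282&1.197&none\\
7&$(7,26)$&.831&.544&1.104&1: $(-19,0)$, .332;\quad 2: $(19,66)^\star$;\newline 3: $(47,-38)$, .347;\quad 5: $(255,18)$, .597\\
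9&$(19,66)$&.772&.515&1.019&2: $(47,170)$, .719\\
10&$(55,98)$&.781&.630&.935&1: $(-43,0)$, .165;\quad 2: $(43,306)^\star$;\newline 3: $(263,-86)$, .362;\quad 5: $(1047,354)$, .591\\
12&$(15,306)$&.726&.354&1.042&none\\
12&$(43,306)$&.744&.419&1.036&2: $(263,698)$, .674\\
17&$(851,3434)$&.690&.441&.924&none
\end{tabular}}
\end{table}

\begin{lem}\label{lem3}
Every column of positive length is small or appears in Table \ref{tab2}. Every row of positive length is small or appears in Table \ref{tab3}.
\end{lem}

\begin{proof}
We use induction on the number of factors. Suppose first that there is a single factor $G_m$. For $m\le23$, Table \ref{tab1} shows that the column is small unless $m\in\{2,3,5,7,10\}$. It also shows that the row $\alpha^{-m}e_jG_m$ is small unless $(m,j)$ is one of
\[
(2,2),\ (3,1),\ (4,2),\ (5,1),\ (10,1),\ (12,1),\ (17,1).
\]
All these exceptions are listed in Tables \ref{tab2} and \ref{tab3}. For $m\ge24$ we have $\rho^{m-1}<0.2185$. The vectors of length $0$ satisfy
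\begin{equation}\label{zero}
\begin{gathered}
X((1,1)^T)=\alpha^2<2.753,\qquad \Xt((1,1)^T)=\rho^2\alpha^2<2.412,\\
Y(e_1)=\Yt(e_1)=1,\qquad Y(e_2)<0.454,\qquad \Yt(e_2)<1.486 .
\end{gathered}
\end{equation}
So \eqref{tail} gives $g_m<0.866<\sigma(m)$ and $f_{m,j}<0.663<\tau(m)$.

For the inductive step, call $\alpha^{-m}G_mv$ a \emph{successor} of the column $v$, and $\alpha^{-m}\varphi G_m$ a successor of the row $\varphi$. Let $h$ be $\sigma$ or $\tau$. The function $h$ is constant from $17$ on, and Table \ref{tab1} shows that $h(t+1)\ge0.98\,h(t)$ for $t\ge1$ and $h(17)\ge0.79\,h(1)$. By Lemma \ref{lem2}, it follows that
\[
\kappa_mh(t)\le h(t+m)\qquad(t,m\ge1).
\]
Thus every successor of a small column or row is small.

It remains to examine the successors of the vectors in Tables \ref{tab2} and \ref{tab3}. These columns have $X\le2.46$ and $\Xt\le2.75$, and these rows have $Y\le0.856$ and $\Yt\le1.3$. If $m\ge22$, then \eqref{tail} bounds the norm of the successor by $0.86<\sigma(17)$ for columns and by $0.65<\tau(17)$ for rows. If $m\le21$, the successor is small as soon as
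\[
\kappa_mN(v)\le\sigma(t+m),\qquad\text{respectively}\qquad\kappa_mN^*(\varphi)\le\tau(t+m).
\]
With the tabulated values, this test succeeds for every $m$ other than those shown in the last field of the table. For those $m$ the successor is displayed, and it is either small or in the table.
\end{proof}

Let $v^*:=\alpha^{-2}(1,3)^T$. This is the first column in Table \ref{tab2}. Among the compositions of $2$, only $(2)$ produces it.

\begin{lem}\label{lem4}
Let $t\ge1$ and $w=w(t)$. Every column $v$ of length $t$ satisfies
\begin{equation}\label{c1}
X\le2.46,\qquad \Xt\le2.75,\qquad (0.942-0.316/w)X+0.361\,\Xt\le2.595 .
\end{equation}
Unless $t=2$ and $v=v^*$, it also satisfies
\begin{equation}\label{c2}
X\le2.37,\qquad X+0.09\,w\Xt\le2.595 .
\end{equation}
Every row of length $t$ satisfies
\begin{equation}\label{r1}
Y\le0.856,\qquad \Yt\le1.3,\qquad Y+0.079\,w\Yt\le0.942 .
\end{equation}
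\end{lem}

\begin{proof}
For the vectors in Tables \ref{tab2} and \ref{tab3} we substitute the listed values. The closest cases of the inequalities involving $w$ are the column $(5,7)^T$, where $X+0.09w\Xt<2.57$, and the row $(3,2)$, where $Y+0.079w\Yt<0.939$.

By Lemma \ref{lem3} all other vectors are small, and we apply \eqref{XN}. The bounds for $X$, $\Xt$, $Y$ and $\Yt$ follow from $\sigma(t)<1.024$ and $\tau(t)<0.809$. The last inequalities in \eqref{c2} and \eqref{r1} follow from the definitions of $\sigma$ and $\tau$, because $0.09\cdot2.33<0.21$ and $0.079\cdot1.57<0.125$. Finally, the left side of the last inequality in \eqref{c1} is at most
\[
(3.018-0.729/w)\,\sigma(t)\le(2.31+0.21w)\,\sigma(t)=2.595,
\]
since $0.21w+0.729/w\ge2\sqrt{0.21\cdot0.729}>0.708$.
\end{proof}

\begin{thm}\label{thm4}
If $n\ge40$, $k\ge1$ and $k\notin\{k_n,k_n^*\}$, then $|a_n(k)|<0.598\,\alpha^{n-1}$.
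\end{thm}

\begin{proof}
We may assume that $k$ is odd and $k<L_n$. By Lemma \ref{lem1},
\[
|a_n(k)|=\bigl|e_jG_{m_r}\cdots G_{m_1}(1,1)^T\bigr|,\qquad m_1+\dots+m_r=n-1\ge39,
\]
where, if $j=1$, the composition is neither $(n-1)$ nor $(2,n-3)$. Since $N^*(e_j)\le\sqrt{26}/5$ and $N((1,1)^T)=\sqrt{41}/5$, we have
\begin{equation}\label{crude}
\alpha^{-(n-1)}|a_n(k)|\le1.306\,\kappa_{m_1}\cdots\kappa_{m_r}.
\end{equation}
If all parts are at most $21$, Lemma \ref{lem2} bounds the right side by $1.306\cdot0.98^{39}<0.595$, and we are done.

Otherwise choose a part $m\ge22$, and write
\begin{equation}\label{split}
\alpha^{-(n-1)}|a_n(k)|=\alpha^{-m}|\varphi G_mv|,
\end{equation}
where $v$ is a column of length $t$, $\varphi$ is a row of length $t'$, and $t+m+t'=n-1$. Put $W=w(t+t')$. We have both $m-1\ge21$ and $m-1\ge38-t-t'$, so $\rho^{m-1}\le\rho^{38}W$. As $\rho^{38}<0.081$ and $0.2539\cdot0.081<0.23036\cdot0.09$, inequality \eqref{key} gives
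\[
\alpha^{-(n-1)}|a_n(k)|\le0.23036\,F,\qquad F:=X(v)Y(\varphi)+0.09\,W\Xt(v)\Yt(\varphi).
\]
Since $0.23036\cdot2.595<0.598$, it suffices to prove that $F\le2.595$. There are four cases.

\vspace{2mm}

\noindent Case (1): $t'=0$ and $\varphi=e_2$. By \eqref{zero} and \eqref{c1},
\[
F\le2.753\cdot0.454+0.09\cdot3.08\cdot2.75\cdot1.486<2.39 .
\]

\noindent Case (2): $t'=0$ and $\varphi=e_1$. The two excluded compositions are exactly those with $t=0$, or with $t=2$ and $v=v^*$. Hence \eqref{c2} applies, and $F=X+0.09\,w(t)\Xt\le2.595$.

\vspace{2mm}

\noindent Case (3): $t'\ge1$ and $t=0$. We have $0.09\rho^2<0.079$, so \eqref{zero} and \eqref{r1} give
\[
F=\alpha^2\bigl(Y+0.09\rho^2w(t')\Yt\bigr)\le0.942\,\alpha^2<2.595 .
\]

\noindent Case (4): $t'\ge1$ and $t\ge1$. Let $w=w(t)$. Then $w(t')\ge W/w$, and \eqref{r1} gives $Y\le0.942-0.079\,(W/w)\Yt$. Therefore
\[
F\le0.942\,X+W\Yt\bigl(0.09\,\Xt-0.079\,X/w\bigr).
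\]
If the bracket is not positive, then $F\le0.942\cdot2.46<2.595$. If it is positive, we use $W\Yt\le3.08\cdot1.3=4.004$ and \eqref{c1} to get
\[
F\le(0.942-0.316/w)X+0.361\,\Xt\le2.595 .\qedhere
\]
\end{proof}

\section{Lower bound for the autocorrelation coefficients}

The coefficient $a_n(k_n)$ is the source of the lower bound in \cite[Section 3]{ACDES}, where the idea is attributed to Taghavi. Its closed form gives the left side of \eqref{KL}. We need to compare it with the bound of Theorem \ref{thm4} and with $a_n(k_n^*)$.

The first row of $G_m$ is $(u_{m+1}-2u_{m-1},\,2u_{m-1})$, and $G_2(1,1)^T=(1,3)^T$. So for $n\ge4$, Lemma \ref{lem1} gives
\begin{equation}\label{two}
a_n(k_n)=(-1)^{n-1}u_n,\qquad a_n(k_n^*)=(-1)^{n-1}(u_{n-2}+4u_{n-4}).
\end{equation}
The recurrence yields
\[
u_{35}=20617465,\quad u_{36}=29999429,\quad u_{37}=51521697,\quad u_{38}=90947021,
\]
and then the following values, in which the last column is rounded down.
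\begin{equation}\label{vals}
\begin{array}{c|r|r|c}
n&u_n&u_{n-2}+4u_{n-4}&u_n/\alpha^{n-1}\\\hline
39&132094089&133991557&\\
40&255886741&210944737&0.682\\
41&372089521&338180877&0.5985\\
42&668060317&619674825&0.647\\
43&1099665689&900465877&0.642\\
44&1724813029&1691607281&0.607\\
45&3146759617&2588023773&0.668
\end{array}
\end{equation}
The number $133991557$ agrees with the value of $\mu_{39}$ computed in \cite{KL}.

\begin{lem}\label{lem5}
For $n\ge40$ we have $u_n>0.598\,\alpha^{n-1}$ and $u_n>|u_{n-2}+4u_{n-4}|$.
\end{lem}

\begin{proof}
For $40\le n\le45$, both inequalities can be read from \eqref{vals}. Let $n\ge46$. By \eqref{binet} and $\rho^{46}<0.048$,
\[
\alpha^{-(n-1)}u_n\ge\alpha\,(0.38215-0.4212\cdot0.048)>0.598 .
\]
Now apply \eqref{key} with $\varphi=e_1$, $v=v^*$ and $m=n-3$. As $\rho^{n-4}\le\rho^{42}<0.0622$, we get
\[
\alpha^{-(n-1)}|u_{n-2}+4u_{n-4}|\le0.23036\cdot2.454+0.2539\cdot0.0622\cdot2.017<0.598 .\qedhere
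\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
The assertions on $a_n(k)$ for $n\ge40$ follow from Theorem \ref{thm4}, \eqref{two} and Lemma \ref{lem5}. By \eqref{ab}, the numbers $b_n(k)$ with $|k|<L_n$ are the numbers $a_{n+1}(\ell)$ with $0<\ell<L_{n+1}$. Since
\[
k_{n+1}-L_n=\frac{L_n-(-1)^n}{3}>0,
\]
the assertions on $b_n(k)$ for $n\ge39$ follow. The first line of \eqref{vals} shows that
\[
|b_{38}(k_{39}^*-L_{38})|=|a_{39}(k_{39}^*)|>u_{39},
\]
and $k_{39}^*>L_{38}$, so neither threshold can be lowered. The corollary is now a consequence of \eqref{binet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $k\notin\{k_n,k_n^*\}$ be odd, with $0<k<L_n$, and let $(m_1,\dots,m_r)$ be as in the proof of Theorem \ref{thm4}. If $r\ge20$, then \eqref{crude} and Lemma \ref{lem2} give
\[
\alpha^{-(n-1)}|a_n(k)|\le1.306\cdot0.956^{20}<0.54 .
\]
If $r\le19$, we use \eqref{split} with a part $m\ge(n-1)/19$. By \eqref{zero} and Lemma \ref{lem4}, the product $\Xt(v)\Yt(\varphi)$ is bounded by an absolute constant. Also $X(v)Y(\varphi)\le2.37$. Indeed, if $t'=0$ and $\varphi=e_1$, this is \eqref{c2}, and in all other cases $X\le2.753$ and $Y\le0.856$. So \eqref{key} gives
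\[
\alpha^{-(n-1)}|a_n(k)|\le0.23036\cdot2.37+O(\rho^{n/19})<0.55
\]
for all large $n$, uniformly in $k$. On the other hand, by \eqref{two} and \eqref{binet},
\[
\alpha^{-(n-1)}|a_n(k_n^*)|\longrightarrow\frac{\gamma(\alpha^2+4)}{\alpha^3}=0.565\cdots .
\]
This proves the first assertion. The second follows from Corollary \ref{cor1}.
\end{proof}

\section{Application of Theorem \ref{thm1}}

The number $a_n(k)+a_n(L_n-k)$ is the periodic autocorrelation, at shift $k$, of the coefficient sequence of $P_n$. Tarnu \cite{Tar} observed that it reduces to an aperiodic autocorrelation of $P_{n-2}$, and his identity is all that we need.

\begin{proof}[Proof of Theorem \ref{thm3}]
Use \eqref{rec} with $n-1$ in place of $n$. It gives $a_n(L_{n-1})=0$ and
\[
a_n(L_{n-1}+j)+a_n(L_{n-1}-j)=4a_{n-2}(j)\qquad(0<j<L_{n-1}).
\]
For $n\ge42$, Theorem \ref{thm1} shows that the right side has the largest absolute value only at $j=k_{n-2}$, where that value is $4u_{n-2}$. The corresponding shifts are $L_{n-1}+k_{n-2}=k_n$ and $L_{n-1}-k_{n-2}=L_n-k_n$.
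\end{proof}

\section{Concluding remark}

The regular behaviour of $\mu_n$ begins late because $\rho$ is close to $1$. At $n=39$ the oscillating terms in \eqref{binet} are still large enough to close the gap of about eleven percent between the two leading coefficients in Theorem \ref{thm2}. The constant $5\alpha^{-4}$ in \eqref{KL} is forced by the single value $n=4$, and Corollary \ref{cor1} shows that it exceeds the asymptotic constant by a factor of about $1.73$. The values $n\le39$ form a finite problem, which we have not treated here; see \cite{KL} for computations of $\mu_n$ for small $n$.

\end{document}
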